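# Almost sure dominance of a Lévy process over its maximal jump and quadratic variation processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integral tests are given for the almost sure size, as $t\downarrow0$, of a real Lévy process $X_t$ relative to its maximal jump $M_t$ and to its quadratic variation $V_t$. No moment, symmetry or domain of attraction condition is imposed. The tests use the Cramér exponents of two families of processes: $X$ killed at its first jump larger than $y$, and $X-V/(2y)$. They are exact when the scaled exponents are bounded, and accurate to within one jump in general. As applications we find the constants in the laws of the iterated logarithm for $X_t/M_t$ and $X_t/\sqrt{V_t}$, for every process for which these ratios are defined. We also show that $\limsup X_t^+/M_t$ is an integer or infinite, and identify it. The results hold equally at large times and for random walks.

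## 1. Introduction

We are concerned with the almost sure size of a real Lévy process $X$ relative to its maximal jump process $M$ and its quadratic variation $V$. Buchmann, Fan and Maller [3] found when $X_t/M_t$ tends in probability to $1$ or to $\infty$ as $t\downarrow0$, and proposed the almost sure theory for further work. We take up the general almost sure question: for which functions $g$ and $G$ does
$$X_t\le g(M_t),\qquad\text{or}\qquad X_t\le G(V_t),$$
hold for all small $t$?

Each question is answered by one function of the Lévy triplet. Let $\theta_M(y)$ and $\theta_V(y)$ be the positive roots of
$$E\big[e^{\theta X_1};M_1\le y\big]=1\qquad\text{and}\qquad Ee^{\theta(X_1-V_1/(2y))}=1 .$$
We obtain tests of Kolmogorov's type in terms of these roots. A test is necessary and sufficient when $y\theta(y)$ is bounded. Otherwise its two halves differ by the effect of one jump, and for the maximal jump we show that this margin cannot be reduced. The margin does not affect
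$$\limsup_{t\downarrow0}\frac{X_t^+}{M_t\log|\log t|}\qquad\text{or}\qquad\limsup_{t\downarrow0}\frac{X_t^+}{\sqrt{2V_t\log|\log t|}},$$
and we evaluate both in complete generality. This characterises, in particular, the processes and random walks which obey the self-normalised law of the iterated logarithm (LIL).

The problem has its origins in the study of random walks. Darling [6] initiated the comparison of a sum with its largest term. Almost sure relations between them appear in Maller and Resnick [18] and Kesten and Maller [14]. Pruitt [19] proved that the upper limit of the modulus of their ratio is an integer or infinite, and gave a series test for its value. Horváth and Shao [12] found an LIL for this ratio under attraction to a stable law.

For normalisation by the sum of squares, Griffin and Kuelbs [10] proved the LIL under attraction to the normal law, and Shao [24] found the constant under attraction to a stable law. Giné and Mason [9] obtained a bounded LIL when the ratio is stochastically bounded. Jing, Shao and Zhou [13], aiming at a universal theory, treated the centred Feller class. Kolmogorov's test has been carried over to self-normalised sums with finite variance [11, 25], and to part of the normal domain of attraction [5].

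At small times, Buchmann, Maller and Mason [4] proved self-normalised LILs for processes which are attracted to the normal law, or symmetric and in the Feller class, or strictly stable. With deterministic norming the large jumps must be controlled by a separate integral condition; see [2, 8, 17]. As far as we know, neither a test nor an LIL constant was previously available for an arbitrary process under either random normalisation.

Our methods draw on several earlier ideas. Writing a self-normalised ratio as a supremum of linear functionals follows Shao [24]. Mixtures of exponential martingales go back to Ville and to Robbins and Siegmund [20], and are applied to self-normalised processes in [7, 22]. The integrand in our first test has the form found for the lower envelope of partial maxima in [1, 15, 21]. What removes the assumptions here is that each member of the mixture is tilted by its own Cramér root. The same mixture then proves both halves of each test.

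Section 2 sets up the martingales and proves a general crossing criterion. Sections 3 and 4 compare $X$ with $M$, and Section 5 compares it with $V$. The LILs are in Section 6. Large times and random walks are treated in Section 7.

## 2. Cramér exponents and exponential martingales

Let $X$ have triplet $(\gamma,\sigma^2,\Pi)$ relative to the truncation function $x\mathbf 1_{\{|x|\le1\}}$. Put $\overline\Pi(y)=\Pi\{|x|>y\}$ and
$$V_t=\sigma^2t+\sum_{s\le t}(\Delta X_s)^2 .$$
All results hold for both of the following choices of maximal jump process:
$$M_t=\sup_{s\le t}|\Delta X_s|,\quad B_y=\{x:|x|>y\};\qquad\text{or}\qquad M_t=\sup_{s\le t}(\Delta X_s)^+,\quad B_y=(y,\infty).$$
Thus $M_t\le y$ means that no jump in $B_y$ has occurred by time $t$.

Until Section 7, statements about $M$ assume that $\Pi(B_y)\to\infty$ as $y\downarrow0$, and statements about $V$ assume that $\sigma^2>0$ or $\overline\Pi(0+)=\infty$. These assumptions say only that the normalising process is positive for $t>0$. The letters $c,C$ denote positive constants which may change from line to line, and "i.o." means along some sequence of times tending to the limit under consideration.

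We use the Winsorised moments
$$A(y)=\gamma+\int\big((x\wedge y)\vee(-y)-x\mathbf 1_{\{|x|\le1\}}\big)\Pi(dx),\qquad U(y)=\sigma^2+\int(x^2\wedge y^2)\,\Pi(dx),$$
and the functions
$$Q(y)=U(y)/y^2,\qquad R(y)=Q(y)+|A(y)|/y .$$
Here $Q$ is continuous and nonincreasing, $y^2Q(y)$ is nondecreasing, $Q\ge\overline\Pi$ and $Q(0+)=\infty$. Since $|A(2y)-A(y)|\le y\overline\Pi(y)$, we have $R(2y)\asymp R(y)$.

Call $Z$ *admissible* if it is a Lévy process in the filtration of $X$, possibly killed, whose jumps are bounded above. A killed process takes the value $-\infty$, and $e^{\theta(-\infty)}=0$ for all $\theta\ge0$. The *Cramér exponent* of $Z$ is
$$\sup\{\theta\ge0:Ee^{\theta Z_1}\le1\}\in[0,\infty].$$

For $y>0$, let $W^y_t=X_t$ if $M_t\le y$, and $W^y_t=-\infty$ otherwise. The processes $W^y$ and $X-V/(2y)$ are admissible, with jumps at most $y$ and $y/2$ respectively. Their Laplace exponents are
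$$\kappa_y(\theta)=\gamma\theta+\tfrac12\sigma^2\theta^2+\int\big(e^{\theta x}\mathbf 1_{\{x\notin B_y\}}-1-\theta x\mathbf 1_{\{|x|\le1\}}\big)\Pi(dx),\tag{2.1}$$
$$\kappa^V_y(\theta)=\gamma\theta+\tfrac12\sigma^2\big(\theta^2-\theta/y\big)+\int\big(e^{\theta(x-x^2/(2y))}-1-\theta x\mathbf 1_{\{|x|\le1\}}\big)\Pi(dx).\tag{2.2}$$
Denote their Cramér exponents by $\theta_M(y)$ and $\theta_V(y)$, and set
$$\lambda_M(y)=y\theta_M(y),\qquad\lambda_V(y)=y\theta_V(y).$$
Both processes are nondecreasing in $y$, so $\theta_M$ and $\theta_V$ are nonincreasing. For Brownian motion, $\lambda_V\equiv1$.

The main result of this section applies to any such ordered family.

**Proposition 2.1.** *Let $(Z^u)_{u\in\mathbb R}$ be admissible processes, with $Z^u_t$ jointly measurable and nondecreasing in $u$. Let $\theta_u$ be their Cramér exponents, let $b_u>0$ be continuous in $u$, and put $a(u)=b_u\theta_u$. Suppose that, for some $K\ge1$,*
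$$a(u+\delta)\le e^{K\delta}a(u),\qquad u\in\mathbb R,\ \delta\ge0.\tag{2.3}$$
*Fix $m\in\{1,2\}$ and $u_*\in\{-\infty,+\infty\}$. Define*
$$w(u)=(1+a(u))^{1/m}e^{-a(u)},\qquad\zeta(\delta)=\exp\{-\min(|\delta|^m,|\delta|)/K\},$$
*with $w=0$ where $a=\infty$.*

*(i) Suppose $w$ is integrable near $u_*$. Then, a.s., some neighbourhood of $u_*$ contains no $u_0$ such that, for some $t>0$,*
$$Z_t^{u_0+\delta}>(1-K\delta^m)\,b_{u_0+\delta}\quad\text{for all }\delta\in[0,1].\tag{2.4}$$

*(ii) Suppose $w$ is not integrable near $u_*$. Then there is $p>0$ such that every neighbourhood of $u_*$ contains a compact interval $J$ with the following property. We have $P(\tau<\infty)\ge p$ for every stopping time $\tau$ which satisfies:*

*(a) $\tau\le\inf\{t:Z^u_t>b_u\}$ for all $u\in J$;*

*(b) on $\{\tau<\infty\}$ there is a random $u_0$ with $Z^u_\tau\le\zeta(u-u_0)b_u$ for all $u\in J$.*

The proof uses a form of the Cramér–Lundberg identity and two deterministic estimates.

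### 2.1. The Cramér–Lundberg identity

**Lemma 1.** *Let $Z$ be admissible, with Cramér exponent $\theta$. If $\theta=\infty$, then a.s. $Z_t\le0$ for all $t$. If $\theta<\infty$, then $e^{\theta Z_t}$ is a martingale, and*
$$E\big[e^{\theta Z_\tau};\tau<\infty\big]=1$$
*for every stopping time $\tau$ such that $\tau\le\inf\{t:Z_t>x\}$ for some constant $x>0$.*

**Proof.** The function $\kappa(s)=\log Ee^{sZ_1}$ is finite, continuous and convex on $[0,\infty)$, and analytic on $(0,\infty)$. Also $\kappa(0)\le0$.

If $\theta=\infty$, then $P(Z_t>\varepsilon)\le e^{-s\varepsilon}$ for all $s$, and the first assertion follows by right continuity. If $\theta<\infty$, then $\kappa(\theta)=0$, which gives the martingale property.

Let $0<\theta<\infty$. Then $\kappa(\theta/2)<0$, since otherwise $\kappa$ would vanish identically. Hence the martingale tends to $0$ a.s. When stopped at $\tau$ it is bounded, because the jumps of $Z$ are bounded above. Bounded convergence gives the identity.

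If $\theta=0$, there is no killing, $Z\not\equiv0$ and $EZ_1=\kappa'(0+)\ge0$. Then $\sup_tZ_t=\infty$, so $\tau<\infty$ a.s. $\square$

### 2.2. Estimates for the mixing measure

**Lemma 2.** *Let $a:\mathbb R\to[0,\infty]$ satisfy (2.3), and let $w,\zeta$ be as in Proposition 2.1.*

*(i) If $a(u_0)<\infty$, then*
$$\int_0^1(1+a(u_0+\delta))^{1/m}e^{-K\delta^ma(u_0+\delta)}\,d\delta\ge e^{-2K}.$$

*(ii) Suppose $w$ is not integrable near $u_*$. Then there is $C<\infty$ such that every neighbourhood of $u_*$ carries a compactly supported probability measure $\nu$, concentrated on $\{a<\infty\}$, with*
$$\sup_{u_0\in\mathbb R}\int e^{a(u)\zeta(u-u_0)}\,\nu(du)\le C.\tag{2.5}$$

**Proof.** (i) Put $\delta_*=1\wedge\inf\{\delta>0:\delta^ma(u_0+\delta)>1\}$. By (2.3), $\delta_*>0$. For $\delta<\delta_*$ the exponential factor is at least $e^{-K}$, which settles the case $\delta_*=1$.

If $\delta_*<1$, there are $\delta'\ge\delta_*$, arbitrarily close to $\delta_*$, with $a(u_0+\delta')>(\delta')^{-m}$. Then (2.3) gives $a(u_0+\delta)\ge e^{-K}\delta_*^{-m}$ for all $\delta<\delta_*$. So the integral over $(0,\delta_*)$ is at least $e^{-2K}$.

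(ii) If $\liminf_{u\to u_*}a(u)<\infty$, point masses will do, since $\zeta\le1$. Suppose then that $a(u)\to\infty$. For integers $n$ let $a_n=\inf_{[n,n+1)}a$, and put
$$E=\bigcup_n\{u\in[n,n+1):a(u)\le2a_n<\infty\}.$$

We first show that $\int_Ew$ diverges at $u_*$. Note that $w\le1$, and that $w$ is a nonincreasing function of $a$. If $a_n<\infty$, choose $u\in[n,n+1)$ with $a(u)\le a_n+1$. By (2.3), $a\le a_n+C$ on $[u,u+1/(1+a_n)]$. Hence
$$\int_n^{n+2}w\ge\frac{c\,e^{-a_n}}{1+a_n},\qquad\text{while}\qquad\int_{[n,n+1)\setminus E}w\le(1+2a_n)e^{-2a_n}.$$
For $n$ near $u_*$, the second integral is therefore at most a quarter of the first. This is trivially so when $a_n=\infty$. Summing over $n_1\le n<n_2$ gives
$$\int_{[n_1,n_2)\setminus E}w\le\frac12\int_{n_1}^{n_2}w+\frac14,$$
and the divergence follows.

We can thus choose a compact interval $J$, as near $u_*$ as we wish, such that $\int_{E\cap J}w=1$ and $a_n\ge1$ whenever $[n,n+1)$ meets $J$. Let $\nu(du)=w(u)\mathbf 1_{E\cap J}(u)\,du$. With $\delta=u-u_0$, the integral in (2.5) is
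$$\int_{E\cap J}(1+a)^{1/m}e^{-a(1-\zeta(\delta))}\,du .$$

The range $|\delta|\le K$ meets a bounded number of unit intervals, and $1-\zeta(\delta)\ge c|\delta|^m$ there. Each such interval contributes at most
$$\int_{\mathbb R}(3a_n)^{1/m}e^{-ca_n|\delta|^m}d\delta=C .$$

For $|\delta|>K$ we have $\zeta(\delta)=e^{-|\delta|/K}<1/2$. Where $a\zeta\le1$, the integrand is at most $e\,w$, and these points contribute at most $e$. Elsewhere $a\ge e^{|\delta|/K}$, and the integrand is at most
$$(1+a)e^{-a/2}\le C/a\le Ce^{-|\delta|/K}.$$
This is integrable, and (2.5) follows. $\square$

### 2.3. Proof of the crossing criterion

**Proof of Proposition 2.1.** (i) Let $J$ be a half-line which is a neighbourhood of $u_*$, and put
$$\Xi_t=\int_{J\cap\{a<\infty\}}w(u)\,e^{\theta_uZ^u_t}\,du .$$
By Lemma 1 and Tonelli's theorem, $\Xi$ is a nonnegative martingale with mean $\int_Jw$. By right continuity and Fatou's lemma, its supremum equals its supremum over rational times. The maximal inequality therefore gives
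$$P\Big(\sup_t\Xi_t\ge e^{-2K}\Big)\le e^{2K}\int_Jw .\tag{2.6}$$

By Lemma 1 and monotonicity in $u$, there is a single null set outside which $Z_t^u\le0$ for all $t$ and all $u$ with $a(u)=\infty$. Outside this set, (2.4) with $\delta=0$ implies $a(u_0)<\infty$. If also $[u_0,u_0+1]\subset J$, then (2.4) and Lemma 2(i) give $\Xi_t\ge e^{-2K}$. Now let $J$ shrink to $u_*$ in (2.6).

(ii) Take $\nu$ from Lemma 2(ii), and let $J$ be the convex hull of its support. By (a), Lemma 1 applies to $Z^u$ and $\tau$ for $\nu$-almost every $u$. Integrating, and using (b) and (2.5),
$$1=E\Big[\int e^{\theta_uZ^u_\tau}\,\nu(du);\ \tau<\infty\Big]\le C\,P(\tau<\infty).\qquad\square$$

## 3. $X$ exceeding a function of its maximal jump

For a continuous nondecreasing map $g$ of $(0,\infty)$ onto itself, define
$$I_M(g)=\int_0^1\big(1+\theta_M(y)g(y)\big)\,e^{-\theta_M(y)g(y)}\,\frac{dg(y)}{g(y)} .$$
The integrand is $0$ where $\theta_M(y)=\infty$. Write $\hat g(y)=g(y)+y$.

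**Theorem 1.** *Let $g$ be as above.*

*(i) If $I_M(g)<\infty$, then a.s. $X_t\le g(M_t)$ for all small $t$.*

*(ii) If $I_M(\hat g)=\infty$, then a.s. $X_t>g(M_t)$ i.o. as $t\downarrow0$.*

*(iii) Suppose $\lambda_M$ is bounded near $0$, or $X$ has no positive jumps. Then $P(X_t>g(M_t)\text{ i.o.})$ is $0$ or $1$ according as $I_M(g)$ is finite or infinite.*

**Proof.** (i) Let $k(x)=\max\{y:g(y)\le x\}$, so that $M_t\le k(x)$ if and only if $g(M_t)\le x$. For $x=e^u$ put
$$Z^u=W^{k(x)},\qquad b_u=x .$$
Then $a(u)=x\theta_M(k(x))$ satisfies (2.3) with $K=1$. Take $m=1$ and $u_*=-\infty$. The substitution $x=g(y)$ shows that $w$ is integrable near $u_*$ if and only if $I_M(g)<\infty$.

Suppose $X_t>g(M_t)=e^{u_0}$. Then for $\delta\ge0$,
$$Z_t^{u_0+\delta}=X_t>e^{-\delta}b_{u_0+\delta}\ge(1-\delta)b_{u_0+\delta}.$$
This is (2.4). Since $g(M_t)\to0$ as $t\downarrow0$, Proposition 2.1(i) gives the result.

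(ii) Use the same family with $\hat g$ in place of $g$, and let $J=[\log x_1,\log x_2]$ be given by Proposition 2.1(ii). Choose $y_1$ with $\hat g(y_1)=x_1$, and put
$$\tau=\inf\{t:X_t>g(M_t\vee y_1),\ \hat g(M_t)\le x_2\}.$$
If $Z_t^u>x=e^u$ with $u\in J$, then $\hat g(M_t\vee y_1)\le x\le x_2$ and $X_t>x\ge g(M_t\vee y_1)$. So (a) holds.

On $\{\tau<\infty\}$ we have $\tau>0$ and $X_{\tau-}\le g(M_\tau\vee y_1)$. Since $\Delta X_\tau\le M_\tau$,
$$X_\tau\le\hat g(M_\tau\vee y_1)=:e^{u_0}.$$
For $u\in J$ with $u<u_0$, the process $Z^u$ has been killed by time $\tau$. For $u\ge u_0$ we have $Z^u_\tau\le e^{-(u-u_0)}b_u$. So (b) holds, and $P(\tau<\infty)\ge p$.

Thus, with probability at least $p$, there is $t>0$ with $X_t>g(M_t)$ and $\hat g(M_t)\le x_2$. For fixed $t_0>0$ we have $P(\hat g(M_{t_0})\le x_2)\to0$ as $x_2\downarrow0$. Hence a crossing occurs in $(0,t_0)$ with probability at least $p$. Let $t_0\downarrow0$ and apply Blumenthal's zero–one law.

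(iii) If there are no positive jumps, then $\Delta X_\tau\le0$, and the proof of (ii) works with $g$ in place of $\hat g$.

Now let $\lambda_M$ be bounded and $I_M(g)=\infty$. Note that $\theta_M\hat g=\theta_Mg+\lambda_M$. If $\theta_Mg$ does not tend to $\infty$, neither does $\theta_M\hat g$. Since $\theta_M$ is nonincreasing, this forces $I_M(\hat g)=\infty$. If $\theta_Mg\to\infty$, then $y/g(y)\to0$, so $d\hat g/\hat g\ge dg/(2g)$ near $0$, and again $I_M(\hat g)=\infty$. In both cases (ii) applies. $\square$

When $\Pi$ has no atoms, the test produces an explicit envelope. Write $\log_k$ for the $k$-fold iterated logarithm.

**Corollary 1.** *Suppose $\Pi$ has no atoms and $\lambda_M$ is bounded near $0$. Put $\Theta_t=\theta_M(M_t)$. Then*
$$P\big(\Theta_tX_t>\log_2\Theta_t+\beta\log_3\Theta_t\ \text{ i.o.}\big)=\begin{cases}1,&\beta\le2,\\0,&\beta>2.\end{cases}$$

**Proof.** The function $\kappa_y(\theta)$ is jointly continuous, convex in $\theta$, and negative at $\theta=0$ for small $y$. So its root $\theta_M(y)$ is continuous near $0$. By (2.1), $\kappa_y(\theta)\to-\infty$ as $y\downarrow0$ for each fixed $\theta$, so $\theta_M(0+)=\infty$.

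Take $g=(\log_2\theta_M+\beta\log_3\theta_M)/\theta_M$ near $0$. Then $I_M(g)$ converges or diverges with
$$\int^\infty\frac{(\log_2\theta)^{1-\beta}}{\theta\log\theta}\,d\theta ,$$
and Theorem 1(iii) applies. $\square$

**Remark 1.** For $0<\lambda\le1$, the inequality $e^v-1-v\ge v^2/3$ on $[-1,1]$ gives
$$\kappa_y(\lambda/y)\ge\lambda A(y)/y+\lambda^2Q(y)/3-3\overline\Pi(y).$$
Hence $\lambda_M(y)\to0$ if either
$$\frac{A(y)}{y\overline\Pi(y)}\to\infty\qquad\text{or}\qquad\frac{U(y)}{y|A(y)|+y^2\overline\Pi(y)}\to\infty .$$
These conditions hold under positive relative stability and under attraction to normality, the two regimes of dominance in [3]. The test is therefore exact in both.

It is also exact for a strictly stable process, unless $-X$ is a subordinator, in which case $X$ never crosses. Indeed $\lambda_M$ is then a finite constant, by scaling.

## 4. $X$ bounded by a multiple of its maximal jump

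For linear $g$, the margin in Theorem 1 can be resolved completely. Put $y_n=2^{-n}$ and
$$q_n=\frac{\Pi((y_n/2,y_n])}{R(y_n)},\qquad\rho=\limsup_{t\downarrow0}\frac{X_t^+}{M_t}.$$
By the zero–one law, $\rho$ is a.s. constant.

**Theorem 2.** *We have $\rho<\infty$ if and only if*
$$\int_0^1e^{-\beta\lambda_M(y)}\,\frac{dy}y<\infty\quad\text{for some }\beta>0.\tag{4.1}$$
*In that case, $\rho$ is the smallest integer $r\ge0$ for which $\sum_nq_n^{r+1}<\infty$.*

We need a lemma on the behaviour of $\kappa_y$ below its root.

**Lemma 3.** *There is an absolute constant $c_0>0$ such that*
$$\kappa_y(\lambda/y)\le-c_0\lambda^2Q(y)\quad\text{for }0<\lambda\le1\wedge\tfrac12\lambda_M(y),\tag{4.2}$$
$$\kappa_y(1/y)\le-c_0R(y)\quad\text{if }\lambda_M(y)\ge2.\tag{4.3}$$

**Proof.** From (2.1),
$$2\kappa_y(\theta)=\kappa_y(2\theta)-\Pi(B_y)-\sigma^2\theta^2-\int_{x\notin B_y}(e^{\theta x}-1)^2\,\Pi(dx).$$
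Take $\theta=\lambda/y$. Then $\kappa_y(2\theta)\le0$ and $|e^{\theta x}-1|\ge\frac12\lambda\min(|x|/y,1)$. This proves (4.2).

Also from (2.1), $|\kappa_y(1/y)-A(y)/y|\le CQ(y)$. When $\lambda_M(y)\ge2$, this and (4.2) give $|A(y)|/y\le C|\kappa_y(1/y)|$, and (4.3) follows. $\square$

**Proof of Theorem 2.** The first assertion follows from Theorem 1 with $g(y)=\beta y$, $\beta>0$. The second follows from the two steps below.

*Step 1: if $r\ge1$ and $\sum q_n^r=\infty$, then $\rho\ge r$.*

Fix $0<\varepsilon<1/4$. Divide $(y_n/2,y_n]$ into $\lceil1/\varepsilon\rceil$ equal intervals, and let $D_n$ be one of largest $\Pi$-measure. Let $X^n$ be $X$ with its jumps in $D_n$ deleted.

Any Lévy process satisfies $P(\sup_{s\le t}|X_s|>y)\le CtR(y)$. To see this, discard the jumps of modulus above $y$ and use Doob's inequality. The function $R$ belonging to $X^n$, evaluated at $\varepsilon y_n$, is at most $R(\varepsilon y_n)+\Pi(D_n)\le C_\varepsilon R(y_n)$. So for small enough $\eta>0$ and $t_n=\eta/R(y_n)$, the events
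$$F_n=\Big\{\sup_{t\le t_n}|X^n_t|\le\varepsilon y_n\Big\}$$
have probability at least $1/2$.

Let $E_n$ be the event that $X$ has exactly $r$ jumps in $D_n$ by time $t_n$. Since $q_n\le4$, we have $P(E_n)\ge cq_n^r$. The $E_n$ are independent, because the $D_n$ are disjoint, and each $E_n$ is independent of $F_n$. Hence $\sum P(E_n\cap F_n)=\infty$, and for $k\ne n$,
$$P(E_k\cap F_k\cap E_n\cap F_n)\le P(E_k)P(E_n)\le4P(E_k\cap F_k)P(E_n\cap F_n).$$
By the Kochen–Stone lemma [16], these two facts imply $P(E_n\cap F_n\text{ i.o.})\ge1/4$.

On $E_n\cap F_n$ we have $M_{t_n}\in D_n$, and
$$X_{t_n}\ge r(M_{t_n}-\varepsilon y_n)-\varepsilon y_n\ge\big(r-2(r+1)\varepsilon\big)M_{t_n}.$$
Since $t_n\to0$ and $\varepsilon$ is arbitrary, $\rho\ge r$.

*Step 2: if (4.1) holds and $\sum q_n^{r+1}<\infty$, then $\rho\le r$.*

We have $\lambda_M\le2\lambda_M(y)$ on $[y,2y]$. So (4.1) implies $\sum_ne^{-2\beta\lambda_M(y_n)}<\infty$, and in particular $\lambda_M(y_n)\to\infty$.

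Fix $\varepsilon>0$ and an integer $j\ge1$ with $\varepsilon2^{j-1}\ge2\beta$. Write $y=y_n$ and $z=2^{-j}y$. Let $N_t$ count the jumps of $X$ in $(z,y]$, and let $\mu_n=\Pi((z,y])$. Since $R(z)\asymp R(y)$, the numbers $\bar q_n=\mu_n/R(y)$ satisfy $\sum\bar q_n^{\,r+1}<\infty$.

Let $Y$ be $W^y$ with these jumps deleted. It is independent of $N$. Its Laplace exponent $\kappa_Y$ satisfies, for $\theta\ge0$,
$$\kappa_Y(\theta)\le\kappa_y(\theta),\qquad\kappa_Y(\theta)\le\kappa_z(\theta)+\mu_n+e^{-\theta z}\,\overline\Pi(z).\tag{4.4}$$

Put $l_n=n\wedge\lambda_M(z)$, and take $n$ large. Convexity of $\kappa_z$ on $[1/z,l_n/z]$, together with (4.3), gives
$$\kappa_z\big(l_n/(2z)\big)\le\tfrac12\kappa_z(1/z)\le-\tfrac12c_0R(z).$$
At $\theta=l_n/(2z)$, the last two terms in (4.4) are $o(R(z))$. Hence $e^{l_nY_t/(2z)}$ is a supermartingale, and
$$P\Big(\sup_tY_t>\varepsilon y\Big)\le e^{-\varepsilon2^{j-1}l_n}\le e^{-2\beta l_n}.\tag{4.5}$$

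Next, if $\mu_n>0$, put $\omega=c_0/\bar q_n$, which exceeds $e$ for large $n$. By (4.3) and (4.4),
$$\kappa_Y(1/y)+\mu_n(\omega-1)\le0,$$
so $e^{Y_t/y}\omega^{N_t}$ is a supermartingale. If $M_t\le y$ and $X_t>0$, then $Y_t\ge-yN_t$, and this supermartingale is at least $(\omega/e)^{N_t}$. Therefore
$$P\big(M_t\le y,\ X_t>0\text{ and }N_t\ge r+1\text{ for some }t\big)\le(e\bar q_n/c_0)^{r+1}.\tag{4.6}$$
This is trivially true if $\mu_n=0$.

The bounds (4.5) and (4.6) are summable in $n$. So, a.s. for large $n$, whenever $y_n/2<M_t\le y_n$ we have
$$X_t^+\le rM_t+\varepsilon y_n\le(r+2\varepsilon)M_t .\qquad\square$$

**Remark 2.** Take a driftless subordinator with $\overline\Pi(y)=\exp\{(\log(1/y))^\alpha\}$ near $0$, where $0<\alpha<1$. Its root satisfies $e^{\lambda_M}/\lambda_M\asymp(\log(1/y))^{1-\alpha}$, so $\lambda_M(y)\sim(1-\alpha)\log_2(1/y)$. Thus $I_M(\beta y)$ changes from infinite to finite at $\beta=1/(1-\alpha)$.

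On the other hand, $q_n\asymp n^{\alpha-1}$, so $\rho=\lfloor1/(1-\alpha)\rfloor$. The difference takes every value in $[0,1)$. Hence $\hat g$ in Theorem 1(ii) cannot be replaced by $g(y)+cy$ for any $c<1$.

**Remark 3.** For the modulus of the ratio of a random walk to its largest term, integrality is due to Pruitt [19]. The one-sided problem has finite cases of a different kind, in which compensation pulls the process down.

For example, let $\Pi(dx)=x^{-2}dx$ on $(0,\infty)$ and $\sigma^2=0$. Then $A(y)\sim-\log(1/y)$, $\lambda_M(y)\sim\log_2(1/y)$ and $q_n\asymp1/n$. So this process of unbounded variation has $\limsup_{t\downarrow0}X_t/M_t=1$ a.s.

## 5. $X$ exceeding a function of its quadratic variation

We consider positive $C^2$ functions $G$ on $(0,\infty)$ satisfying
$$-v^2G''(v)\asymp G(v),\qquad v>0.\tag{5.1}$$
This class contains $v^\alpha$ for $0<\alpha<1$. It also contains $\sqrt v\,h(v)$ whenever $vh'/h$ and $v^2h''/h$ are uniformly small. Thus it contains the usual iterated logarithm boundaries, modified away from the limit. Define
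$$G^*(y)=\sup_{v>0}\Big\{G(v)-\frac v{2y}\Big\},\qquad\widehat G^*(y)=G^*(y)+\frac y2,$$
and, for a positive function $H$,
$$I_V(H)=\int_0^1\big(1+\theta_V(y)H(y)\big)^{1/2}\,e^{-\theta_V(y)H(y)}\,\frac{dy}y .$$

**Theorem 3.** *Let $G$ satisfy (5.1).*

*(i) If $I_V(G^*)<\infty$, then a.s. $X_t\le G(V_t)$ for all small $t$.*

*(ii) If $I_V(\widehat G^*)=\infty$, then a.s. $X_t>G(V_t)$ i.o. as $t\downarrow0$.*

*(iii) Suppose $\lambda_V$ is bounded near $0$, or $X$ has no positive jumps. Then $P(X_t>G(V_t)\text{ i.o.})$ is $0$ or $1$ according as $I_V(G^*)$ is finite or infinite.*

For the proof we parametrise by the slope $s=1/(2y)$. Put $f(s)=G^*(y)$ and $\hat f(s)=f(s)+1/(4s)$. The next lemma compares these functions with their tangents.

**Lemma 4.** *The derivative $G'$ is a decreasing bijection of $(0,\infty)$, and $G(v)=\min_s\{f(s)+sv\}$, attained at $s=G'(v)$. There is $K\ge1$ such that both $\varphi=f$ and $\varphi=\hat f$ have the following properties. For $s=s_0e^{-\delta}$ and $T_{s_0}(s)=\varphi(s_0)+(s-s_0)\varphi'(s_0)$,*
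$$\varphi(s)\le e^{K\delta}\varphi(s_0),\qquad\delta\ge0,\tag{5.2}$$
$$T_{s_0}(s)\ge(1-K\delta^2)\varphi(s),\qquad|\delta|\le1,\tag{5.3}$$
$$T_{s_0}(s)\le e^{-\min(\delta^2,|\delta|)/K}\varphi(s),\qquad\delta\in\mathbb R.\tag{5.4}$$

**Proof.** Being positive and concave, $G$ is nondecreasing and $vG'\le G$. Also $G'(v)\ge-\int_v^{2v}G''\ge cG(v)/v$. Hence
$$vG'\asymp G\asymp-v^2G''.$$
It follows that $G(0+)=0$ and that $G'$ is a decreasing bijection of $(0,\infty)$. The formula for $G$ is concave duality.

At $s=G'(v)$ we have $f'(s)=-v$, $f''(s)=-1/G''(v)$, and
$$f(s)=G(v)-vG'(v)=-\int_0^vxG''(x)\,dx\asymp G(v).$$
Thus $\varphi=f$ satisfies
$$\varphi(s)\asymp-s\varphi'(s)\asymp s^2\varphi''(s).\tag{5.5}$$
So does $1/(4s)$, and therefore so does $\hat f$.

Relation (5.5) gives (5.2). By Taylor's formula it also gives $1-T_{s_0}(s)/\varphi(s)\asymp\delta^2$ on each bounded range $|\delta|\le D$. This proves (5.3), and (5.4) on that range.

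Choose $D$ large. For $\delta<-D$, (5.5) gives $T_{s_0}(s)<0$. For $\delta>D$ it gives
$$T_{s_0}(s)\le C\varphi(s_0)\le Ce^{-c\delta}\varphi(s)\le e^{-c\delta/2}\varphi(s).$$
This completes the proof of (5.4). $\square$

**Proof of Theorem 3.** Put $u=\log y=-\log(2s)$ and $Z^u=X-sV$. We apply Proposition 2.1 with $m=2$ and $u_*=-\infty$.

(i) Take $b_u=f(s)$. Condition (2.3) follows from (5.2) and the monotonicity of $\theta_V$.

If $X_t>G(V_t)$, let $s_0=G'(V_t)$, so that $f'(s_0)=-V_t$. Then for every $s$,
$$X_t-sV_t>f(s_0)+(s-s_0)f'(s_0).$$
By (5.3), this implies (2.4) with $u_0=-\log(2s_0)$. Since $s_0\to\infty$ as $t\downarrow0$, Proposition 2.1(i) gives the result.

(ii) Take $b_u=\hat f(s)$. Let $S$ be the compact interval of slopes corresponding to the interval $J$ of Proposition 2.1(ii), and put
$$\tau=\inf\Big\{t:X_t>\min_{s\in S}\big(f(s)+sV_t\big)\Big\}.$$
Condition (a) holds because $f\le\hat f$.

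On $\{\tau<\infty\}$ we have $\tau>0$ and $X_{\tau-}-sV_{\tau-}\le f(s)$ for all $s\in S$. A jump of $X-sV$ is at most $\sup_x(x-sx^2)=1/(4s)$. Hence
$$X_\tau-sV_\tau\le\hat f(s),\qquad s\in S.$$
Let $s_0$ minimise $\hat f(s)+sV_\tau$ over $S$. Then $(s-s_0)(\hat f'(s_0)+V_\tau)\ge0$ for $s\in S$, and so
$$X_\tau-sV_\tau\le\hat f(s_0)-(s-s_0)V_\tau\le\hat f(s_0)+(s-s_0)\hat f'(s_0).$$
Now (5.4) gives (b). Thus, with probability at least $p$, there are $t>0$ and $s\in S$ such that
$$X_t>f(s)+sV_t\ge G(V_t).\tag{5.6}$$

It remains to see that $t$ is small. Let $X'$ be $X$ with its jumps of modulus above $1$ deleted, so that $X\le X'+V$. By the strong law, $X'_t=O(t)$ and $\liminf V_t/t>0$ as $t\to\infty$. Hence $\sup_{t\ge t_0}X_t/V_t<\infty$ a.s. for each $t_0>0$.

But (5.6) implies $X_t/V_t>\min S$, and $\min S$ can be taken arbitrarily large. So a crossing occurs in $(0,t_0)$ with probability at least $p$. Blumenthal's law completes the proof.

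(iii) We have $\theta_V\widehat G^*=\theta_VG^*+\lambda_V/2$, so the two integrals converge or diverge together when $\lambda_V$ is bounded. If $X$ has no positive jumps, neither has $X-sV$, and the proof of (ii) works with $f$ in place of $\hat f$. $\square$

**Remark 4.** Write $G(v)=\sqrt v\,h(v)$ and $\eta=2vh'(v)/h(v)$. Direct calculation gives
$$G^*(y)=\tfrac12\,y\,h(v)^2(1-\eta^2)\qquad\text{at}\qquad y=\frac{\sqrt v}{(1+\eta)h(v)} .\tag{5.7}$$
For iterated logarithm boundaries and $\lambda_V\asymp1$, the test therefore concerns
$$\int_{0+}h(v)\,e^{-\lambda_V(y)h(v)^2/2}\,\frac{dv}v .$$
For Brownian motion this is Kolmogorov's test. For such boundaries, passing from $G^*$ to $\widehat G^*$ amounts to adding $1+o(1)$ to $h^2$.

## 6. Laws of the iterated logarithm

We now return to deterministic time. With $\inf\emptyset=\infty$, put
$$C_M=\inf\Big\{\beta>0:\int_{0+}|\log Q(y)|^{-\beta\lambda_M(y)}\,\frac{dy}y<\infty\Big\},$$
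and define $C_V$ in the same way with $\lambda_V$ in place of $\lambda_M$.

**Theorem 4.** *Almost surely,*
$$\limsup_{t\downarrow0}\frac{X_t^+}{M_t\log|\log t|}=C_M\qquad\text{and}\qquad\limsup_{t\downarrow0}\frac{X_t^+}{\sqrt{2V_t\log|\log t|}}=\sqrt{C_V}.$$

**Proof.** Put $L=|\log Q|$ and $\ell=\log L$. Since $\log Q$ is Lipschitz in $\log y$ with constant $2$, the function $\ell$ is Lipschitz in $\log y$ with a constant which tends to $0$ as $y\downarrow0$. Also $\ell(y)\to\infty$. For large $j$, choose $z_j$ with $Q(z_j)=e^j$.

*The quadratic variation.* Replace $\ell$ by $\log_2(Q\vee D)$, with $D$ a large constant, and convolve it in the variable $\log y$ with a smooth density of compact support. The result $\ell_1$ differs from $\ell$ by a bounded amount near $0$. Its first two derivatives in $\log y$ are uniformly small.

So $G(v)=(2\beta v\,\ell_1(\sqrt v))^{1/2}$ satisfies (5.1). In (5.7) we have $\eta\to0$ and $|\log(y/\sqrt v)|=O(\log\ell(\sqrt v))$, whence $\ell(y)\sim\ell(\sqrt v)$. Thus
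$$G^*(y)\sim\widehat G^*(y)\sim\beta y\ell(y).$$
By Theorem 3, $X_t\le G(V_t)$ eventually if $\beta>C_V$, and $X_t>G(V_t)$ i.o. if $\beta<C_V$. Therefore
$$\limsup_{t\downarrow0}\frac{X_t^+}{\sqrt{2V_t\,\ell(\sqrt{V_t})}}=\sqrt{C_V}.\tag{6.1}$$

Now $Ee^{-V_t/y^2}=e^{-t\phi(y)}$, where $Q/2\le\phi\le Q$. Markov's inequality gives
$$P(V_t\le y^2)\le e^{1-tQ(y)/2},\qquad P(V_t>y^2)\le2tQ(y).$$
By Borel–Cantelli, a.s. for large $j$,
$$V_{j^{-2}/Q(z_j)}\le z_j^2<V_{j/Q(z_j)} .$$
Placing $\sqrt{V_t}$ between consecutive $z_j$, we find that $tQ(\sqrt{V_t})$ eventually lies between $cL(\sqrt{V_t})^{-2}$ and $CL(\sqrt{V_t})$. So $\log|\log t|\sim\ell(\sqrt{V_t})$, and (6.1) gives the second assertion.

*The maximal jump.* Take $g(y)=\beta y\ell(y)$ near $0$. Then $\hat g\sim g$, and both $dg/g$ and $d\hat g/\hat g$ are $(1+o(1))\,dy/y$. Theorem 1 gives
$$\limsup_{t\downarrow0}\frac{X_t^+}{M_t\,\ell(M_t)}=C_M.\tag{6.2}$$
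Since $P(M_t>y)\le tQ(y)$, Borel–Cantelli shows, as before, that a.s. eventually
$$tQ(M_t)\ge cL(M_t)^{-2}.\tag{6.3}$$

For a bound in the other direction, let $\lambda=1\wedge\frac12\lambda_M(y)$. Apply the maximal inequality from time $T$ onwards to the supermartingale $e^{\lambda W^y_t/y}$. By (4.2),
$$P\big(X_t>0\text{ and }M_t\le y\text{ for some }t\ge T\big)\le e^{-c_0\lambda^2TQ(y)}.\tag{6.4}$$

*Case (a): $\lambda_M(z_j)\ge1/j$ for all large $j$.* With $y=z_j$ and $T=j^4/Q(z_j)$, the bounds (6.4) are summable. Hence, a.s. eventually, $X_t>0$ implies $tQ(M_t)\le CL(M_t)^4$. With (6.3), this gives $\log|\log t|\sim\ell(M_t)$ along the times at which $X_t>0$. The result follows from (6.2).

*Case (b): $\lambda_M(z_j)<1/j$ for infinitely many $j$.* For these $j$, we have $\lambda_M\ell\to0$ uniformly on $[z_j,2z_j]$, so $C_M=\infty$. By (6.3), $\log|\log t|\le(1+o(1))\ell(M_t)$. Again the result follows from (6.2). $\square$

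**Remark 5.** Suppose $\lambda_M(y)$ or $\lambda_V(y)$ tends to a limit $\lambda\in(0,\infty)$, and $\log Q(y)\asymp\log(1/y)$. Then the corresponding constant $C_M$ or $C_V$ equals $1/\lambda$. This is the situation in the normal and stable cases of [4, 10, 12, 24]. In general, the exponents may oscillate, or tend to $0$ or $\infty$.

Removing a fixed number of jumps from the numerator does not affect the limit involving $V$, since each jump has modulus at most $\sqrt{V_t}$.

## 7. Large times and random walks

At large times, assume that $\Pi(B_y)>0$ for all $y$ in statements about $M$, and that $V\not\equiv0$ in statements about $V$.

For a random walk $S_n=\xi_1+\dots+\xi_n$, put $V_n=\sum_{i\le n}\xi_i^2$, and let $M_n$ be the maximum of $|\xi_i|$, or of $\xi_i^+$, over $i\le n$. Let $\Pi$ be the law of $\xi_1$ restricted to $\mathbb R\setminus\{0\}$. Define $\theta_M(y)$ and $\theta_V(y)$ as the suprema of those $\theta\ge0$ for which, respectively,
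$$E\big[e^{\theta\xi_1};\xi_1\notin B_y\big]\le1,\qquad Ee^{\theta(\xi_1-\xi_1^2/(2y))}\le1 .$$
Also set $A(y)=E[(\xi_1\wedge y)\vee(-y)]$ and $U(y)=E(\xi_1^2\wedge y^2)$.

**Theorem 5.** *Under these assumptions, Theorems 1–4 hold as $t\to\infty$, and for random walks as $n\to\infty$. The integrals and the boundedness conditions are to be taken near $\infty$, and $y_n=2^n$ in Theorem 2.*

**Proof.** Now $M_t$ and $V_t$ tend to $\infty$, and $Q$ and $R$ tend to $0$ at $\infty$. We use Proposition 2.1 with $u_*=+\infty$. Blumenthal's law is replaced by the Hewitt–Savage law, applied to the pieces of the path on successive unit intervals.

In Theorems 1 and 3, only the location of the crossing time needs a new argument. At the crossings constructed there, $X_t>g(y_1)$ or $X_t>\min_Sf$. These levels tend to $\infty$ as $J$ tends to $+\infty$. Since the paths are locally bounded, the crossing times tend to $\infty$ as well.

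The proof of Theorem 2 is unchanged, with $t_n\to\infty$.

In Theorem 4, take $Q(z_j)=e^{-j}$ and smooth $\log_2(Q^{-1}\vee D)$. Only the last step of Case (b) changes. Let $\lambda=\lambda_M(z_j)<1/j$, which is positive since $\Pi(B_{z_j})>0$. By Lemma 1, $W^{z_j}$ exceeds $z_j/\lambda$ with probability at least $e^{-1-\lambda}\ge e^{-2}$. By (6.4), the probability that it does so after time $T=Ce^j/\lambda^2$ is at most $e^{-3}$, for a suitable $C$.

Thus, with probability at least $e^{-2}-e^{-3}$, there is $t\le T$ with $X_t>z_j/\lambda\ge M_t/\lambda$. These times tend to $\infty$ with $j$, and $\log\log T=o(1/\lambda)$. So the upper limit is infinite, as required.

For random walks, apply the results to $X_t=S_{N_t}$, where $N$ is an independent Poisson process of unit rate. The triple $(X,M,V)$ runs through the same values as $(S_n,M_n,V_n)$, its exponents are those defined above, and $\log\log N_t\sim\log\log t$. $\square$

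**Remark 6.** The exponent $\lambda_V$ cannot be replaced by its limit in the test, even under attraction to normality. Let $\xi_1$ be symmetric, with
$$\overline\Pi(y)=y^{-2}\exp\{\log y/\sqrt{\log_2y}\}\quad\text{for large }y .$$
Then $\overline\Pi(y)/Q(y)\asymp(\log_2y)^{-1/2}$, so $\xi_1$ is attracted to the normal law.

Since $1-e^{-v^2/2}\cosh v\asymp v^4\wedge1$, we have $\kappa_y^V(1/y)\asymp-\overline\Pi(y)$. The derivative of $\kappa^V_y(\lambda/y)$ in $\lambda$ is $(\lambda-\frac12)Q(y)+O(\overline\Pi(y))$, uniformly for $\lambda\in[1,2]$. Hence $\lambda_V(y)-1\asymp(\log_2y)^{-1/2}$.

By (5.7) and Theorem 5, a.s. $S_n\le\sqrt{2V_n\log_2V_n}$ for all large $n$. Brownian motion crosses the corresponding boundary infinitely often. So the classical form of Kolmogorov's test does not extend to all self-normalised sums in the normal domain of attraction.
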